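# Beyond the Trachenko–Zaccone equation: exact stretched and compressed exponentials from retarded feed-forward interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Trachenko–Zaccone (TZ) equation describes stretched and compressed relaxation with one feedback parameter. It rests on a mean-field closure, its Kohlrausch exponent is obtained by fitting, and its tail is a simple exponential. We analyse the underlying process of local relaxation events without any closure, retaining the time that the $1/r^3$ stress of each event needs to reach other regions. We prove that the TZ equation is the weak-coupling limit of this process, with an error bound. At finite coupling $\kappa<1$, dilute slow regions obey the TZ equation in the material time $(t/\tau)^{1-\kappa}$, which contains the exact Kohlrausch function as a special case. For an unbounded homogeneous medium we determine the late-time behaviour at every coupling. The tail is a true stretched or compressed exponential with $\beta=\min(1-\kappa,4)$ for $\kappa<1$ and a power law at $\kappa=1$, while for $\kappa>1$ relaxation arrests. The plateau at $\beta=4$ results from collective fluctuations.

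## 1. Introduction

Laws of relaxation are often known as fitting functions long before a dynamics is found that produces them. The Kohlrausch–Williams–Watts (KWW) function $\exp[-(t/\tau)^\beta]$ is the oldest example [1]. In metallic glasses its exponent varies with temperature and passes from stretched ($\beta<1$) to compressed ($\beta>1$) values [2].

Trachenko and Zaccone traced both regimes to elastic interactions between local relaxation events (LREs) [3,4]. Their equation for the unrelaxed fraction,

$$\frac{dy}{dt}=-\frac{y}{\tau}\,e^{Ky},\tag{1}$$

has recently been reviewed by Zaccone, Ginzburg, Gendelman, Mauro and Mauro [5]. Three limitations remain in that account. The stress on a region is replaced by its average, with no estimate of the error. The relation $\beta(K)$ is a numerical fit. Finally, the solutions of (1) have exponential tails, so they only approximate the KWW law over a finite window.

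The aim of this article is to remove these limitations within the same mechanism. The derivation of (1) uses the sound speed $c_s$ to fix an interaction range $d_{\rm el}=c_s\tau_\alpha$, but then lets stress act instantly within that range. Crossing the range takes the whole structural relaxation time $\tau_\alpha$, so we keep the delay. A region then feels events out to the distance $c_st$. Since the volume integral of $1/r^3$ is logarithmic, its barrier shifts by about $\kappa k_BT\ln t$ once its surroundings have relaxed, and its rate scales as $t^{-\kappa}$.

We turn this estimate into exact statements about the many-body process, and find where it fails. The main results are the error bound (15), the generalized TZ equation (17), and the late-time laws collected in section 5.6.

## 2. Historical background

### 2.1. Feed-forward interaction mechanism

In Refs. [3–5] an LRE of size $d_0$ adds a stress $\Delta p_0(d_0/2r)^3$ at distance $r$. With activation volume $q_0$ and final event density $\rho_r$, averaging over a sphere of radius $d_{\rm el}$ gives (1) with

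$$K=\kappa\ln\frac{2d_{\rm el}}{d_0},\qquad \kappa=\frac{\pi\rho_rq_0\Delta p_0d_0^3}{2k_BT}.\tag{2}$$

Positive $\kappa$ describes hindrance and negative $\kappa$ describes facilitation. Equation (1) also arises for polymer glasses [6], and it belongs to the material-time tradition of Tool and Narayanaswamy [7]. In that tradition the stretching of the clock is fitted, as it still is in recent work on metallic glasses [8].

### 2.2. Earlier routes to stretched relaxation

Diffusion to traps gives the exponent $d/(d+2)$ in dimension $d$ [9]. Hierarchically constrained dynamics gives a continuous range $\beta<1$ from an assumed hierarchy of levels [10]. Closest in form to our results is Ngai's coupling model [11], in which a primitive rate is slowed by a factor $t^{-n}$, so that $\beta=1-n$. The idea of such a rate is Ngai's. Here it is derived from the elastic interaction, for both signs of $n$.

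### 2.3. Earlier routes to compressed relaxation

Elastic micro-collapses give $\beta=3/2$ [12], and compressed decay is seen in simulations of elastically coupled activated events [13]. Nucleation and growth at constant speed gives the Kolmogorov–Johnson–Mehl–Avrami (KJMA) exponent $d+1$ [14].

Cao and Wolynes recently obtained compressed scattering functions from the retarded far fields of rearrangements [15]. They use a sharp causal front, as we do. Their sources are statistically independent and their fronts displace a tracer, whereas our fronts change the rates of later events. Irreversible lattice dynamics with instantaneous power-law interactions has been studied by scaling arguments and simulation in Ref. [16].

## 3. Retarded feed-forward interactions

### 3.1. Local relaxation events with a finite signal speed

We measure lengths in units of $d_0$ and times in units of $d_0/c_s$. Each site $x\in\mathbb Z^3$ carries a region that relaxes once, at a time $T_x$. Its Arrhenius rate is

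$$r_x(t)=\gamma_x\exp\Big[-\kappa\sum_{0<|z-x|\le R}j(z-x)\,\mathbf 1\{T_z+|z-x|\le t\}\Big],\qquad j(x)=\frac1{4\pi(1+|x|)^3}.\tag{3}$$

This is the interaction of section 2.1, with a finite core and with the travel time included. The range $R=d_{\rm el}/d_0\in[1,\infty]$ is arbitrary.

Let $E_x$ be independent exponential variables of mean one. Then $T_x$ is the time at which $\int_0^tr_x$ reaches $E_x$. All delays are at least one, so this rule defines the process on successive unit time intervals. By induction and the triangle inequality, the event $\{T_x\le t\}$ depends only on the $E_z$ with $|z-x|\le t$. We refer to this property as causality.

We allow two kinds of region. Sites of the sublattice $\mathbb L=b\mathbb Z^3$, a fraction $\phi=b^{-3}$ of the total, have bare rate $\gamma$. The remaining sites have a fixed bare rate $\gamma_f>0$ and are called fast. The choice $b=1$ is the homogeneous medium of Refs. [3–5].

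The relaxation function is $y(t)=P(T_0>t)$. By causality and the law of large numbers, it is also the unrelaxed fraction of $\mathbb L$. We write $\langle\cdot\rangle$ for expectation, $a\wedge a'$ for a minimum, and $c,C$ for positive constants that may change from line to line.

### 3.2. Lattice sums

A ball of radius $r$ contains $N(r)=4\pi r^3/3+O(r^2)$ sites. Summation by parts gives, for a constant $h$,

$$H(r):=\sum_{0<|z|\le r}j(z)=\ln r+h+O(1/r).\tag{4}$$

In particular, $H(r)=\ln(1+r)+O(1)$ for all $r\ge0$.

Let $H_b$ be the same sum restricted to $\mathbb L$. Substituting $z=bn$ shows that $H_b(r)=\phi[\ln(r/b)+O(1)]$ for $r\ge b$. The same substitution gives, uniformly in $b$ and $0<r\le r'$,

$$H_b(r')-H_b(r)\le C\phi\Big(1+\ln\frac{r'}r\Big),\qquad \sum_{z\in\mathbb L\setminus0}j(z)^2\le C\phi^2,\qquad\sum_{z\in\mathbb L,\,0<|z|\le r}|z|\,j(z)\le C\phi r.\tag{5}$$

We also need a packing inequality. Enclosing the unit cube around each site in a ball gives $N(r)\le(4\pi/3)(1+r)^3$. The $k$th largest value of $j$ on $\mathbb Z^3\setminus0$ is therefore at most $1/[3(k+1)]$. For any set $S$ of $m$ sites and any $x\in S$,

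$$\sum_{z\in S\setminus x}j(z-x)\le\tfrac13\ln m.\tag{6}$$

### 3.3. Missing stress and the survival probability

It is convenient to count the signals that could have reached the origin but have not:

$$r_0(t)=\gamma\,w(t)\,e^{\kappa D(t)},\qquad w(t)=e^{-\kappa H(t\wedge R)},\qquad D(t)=\sum_{0<|z|\le t\wedge R}j(z)\,\mathbf 1\{T_z>t-|z|\}.\tag{7}$$

Let a superscript $\circ$ refer to the process in which the origin is forbidden to relax. That process is independent of $E_0$ and agrees with the true one until $T_0$. Hence $T_0>t$ exactly when $E_0>\int_0^tr_0^\circ$, and

$$y(t)=\Big\langle\exp\Big(-\int_0^tr_0^\circ(s)\,ds\Big)\Big\rangle.\tag{8}$$

Suppose that the rates on a set $F$ of sites have a common deterministic lower bound. Then $T_z\le\bar T_z$ on $F$, where the $\bar T_z$ are the independent times generated by that bound from the same $E_z$. Put $p(s)=P(\bar T_z>s)$, and let $D^F$ be the part of $D$ coming from $F$. Independence gives

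$$\langle e^{|\kappa|D^F(t)}\rangle\le\prod_{0<|z|\le t}\big[1+(e^{|\kappa|j(z)}-1)\,p(t-|z|)\big]\le e^{C\mu(t)},$$

$$\mu(t)=H(t)\,p(t/2)+\frac1{1+t}\sum_{0\le k\le t}p(k).\tag{9}$$

The first term of $\mu$ accounts for $|z|\le t/2$. The second follows by dividing the remaining sites into shells of unit width, each of total weight at most $C/(1+t)$. If $p$ decays as a stretched exponential, then

$$\langle e^{|\kappa|D^F(t)}\rangle-1\le\frac C{1+t}.\tag{10}$$

## 4. From the lattice dynamics to a generalized TZ equation

### 4.1. Material time

Define a clock $\xi$, a relaxation time $\tau$ and a feedback parameter $K$ by

$$\xi(t)=\gamma\int_0^tw(s)\,ds,\qquad\xi(\tau)=1,\qquad K=\kappa H_b(\tau\wedge R).\tag{11}$$

Let $Y_K(\xi)$ solve the dimensionless TZ equation $dY/d\xi=-Ye^{KY}$ with $Y(0)=1$.

Throughout this section we assume that $-\kappa_0\le\kappa\le\kappa_1$ with $0<\kappa_1<1$, that $|K|\le K_0$, and that $\tau\ge1$. We work in a window $\xi(t)\le X$, with $X\ge1$. Constants may depend on $\kappa_0,\kappa_1,K_0,X,\gamma_f$, but not on $\gamma,b,R,\kappa$.

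By (4), $w(s)$ lies within constant factors of $(1+s\wedge R)^{-\kappa}$. Thus $w(u)\le C(s/u)^{\kappa_1}w(s)$ for $u\le s$, and $w(u)\ge cw(s)$ for $s/2\le u\le s$. Integration gives

$$c\,\xi(s)/s\le\xi'(s)\le C\,\xi(s)/s.\tag{12}$$

Consequently there is an $\eta\in(0,\frac12]$ such that $\xi(s)\le(s/\tau)^\eta$ for $s\le\tau$ and $\xi(s)\ge(s/\tau)^\eta$ for $s\ge\tau$. In the window we therefore have

$$s\le C\tau,\qquad\xi'(s)\le C\,(s/\tau)^\eta/s.\tag{13}$$

### 4.2. Closing the population balance

We compare the process with independent copies of its mean-field version, a standard method in the theory of propagation of chaos [17]. Put $\tilde y(t)=Y_K(\xi(t))$ and $\tilde r=\xi'e^{K\tilde y}$. For $z\in\mathbb L$, let $\tilde T_z$ be the time at which $\int_0^t\tilde r$ reaches $E_z$. These times are independent, and $P(\tilde T_z>t)=\tilde y(t)$. Define

$$I(t)=\int_0^t\langle|r_0(s)-\tilde r(s)|\rangle\,ds.$$

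Condition on all $E_z$ with $z\ne0$. The probability that exactly one of $T_0,\tilde T_0$ exceeds $t$ is then $|U(t)-\tilde y(t)|$, where $U(t)=\exp(-\int_0^tr_0^\circ)$. Since

$$(U-\tilde y)'=-\tilde r\,(U-\tilde y)-(r_0^\circ-\tilde r)\,U,$$

this probability is at most $\int_0^tU|r_0^\circ-\tilde r|$. The mean of the integrand equals $\langle\mathbf 1\{T_0>s\}|r_0-\tilde r|\rangle$. By translation invariance,

$$P\big(\mathbf 1\{T_z>t\}\ne\mathbf 1\{\tilde T_z>t\}\big)\le I(t)\qquad(z\in\mathbb L).\tag{14}$$

Now split $D=D^{\mathbb L}+D^F$, where $F$ is the set of fast sites. Their rates are at least $c(1+t)^{-\kappa_1}$, so (10) applies. By (5) and (13), $|\kappa|D^{\mathbb L}(s)\le|\kappa|H_b(s\wedge R)\le C$. Therefore

$$I'(s)\le C\xi'(s)\Big[\frac1{1+s}+\big\langle|\kappa D^{\mathbb L}(s)-K\tilde y(s)|\big\rangle\Big].$$

We pass from $\kappa D^{\mathbb L}(s)$ to $K\tilde y(s)$ in four steps, bounding the mean absolute error of each.

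1. Replace each $T_z$ by $\tilde T_z$. By (14), the error is at most $CI(s)$.
2. Replace each indicator by its mean $\tilde y(s-|z|)$. By independence and the second bound in (5), the error is at most $C|\kappa|\phi$.
3. Replace $\tilde y(s-|z|)$ by $\tilde y(s)$. The two differ by at most $C|z|/s$. This follows from (12) if $|z|\le s/2$ and is trivial otherwise. By the third bound in (5), the error is at most $C|\kappa|\phi$.
4. Replace $\kappa H_b(s\wedge R)$ by $K$. By the first bound in (5), the error is at most $C|\kappa|\phi(1+|\ln(s/\tau)|)$.

Together these give

$$I'\le C\xi'\big[I+|\kappa|\phi\,(1+|\ln(s/\tau)|)+(1+s)^{-1}\big].$$

By (13), the integral of $\xi'(1+|\ln(s/\tau)|)$ over the window is at most $C$, and that of $\xi'/(1+s)$ is at most $C\tau^{-\eta}$. Gronwall's inequality and (14) now yield

$$\boxed{\ \sup_{\xi(t)\le X}\big|y(t)-Y_K(\xi(t))\big|\le C\big(|\kappa|\phi+\tau^{-\eta}\big).\ }\tag{15}$$

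For $b=1$ there are no fast sites, and the term $\tau^{-\eta}$ is absent.

Both functions in (15) are nonincreasing, and $Y_K(X)\le\exp(-e^{-K_0}X)$. Since $X$ is arbitrary, their difference tends to zero uniformly over all times as $|\kappa|\phi\to0$ and $\tau\to\infty$.

### 4.3. The TZ equation as the weak-coupling limit

Take $b=1$ and let $\tau\wedge R\to\infty$ at fixed $K$, so that $\kappa=K/H(\tau\wedge R)\to0$. For $|\kappa|\le\frac12$ and $s\le C\tau$, equation (4) gives

$$|w(s)/w(\tau)-1|\le C|\kappa|\,(1+|\ln(s/\tau)|)\,(\tau/s)^{1/2}.$$

Integrating, we find $\xi(t)=t/\tau+O(\kappa)$ and $\tau=\gamma^{-1}e^K[1+O(\kappa)]$. On every bounded interval of $t/\tau$, therefore,

$$|y(t)-Y_K(t/\tau)|\le\frac C{\ln(\tau\wedge R)}.\tag{16}$$

This proves equation (1) as a limit of the microscopic dynamics. For $R\le\tau$ the parameter $K$ agrees with (2) up to $O(\kappa)$. The small parameter behind the mean-field closure is thus $1/\ln(d_{\rm el}/d_0)$.

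### 4.4. Relation to the Kohlrausch–Williams–Watts law

Now keep $\kappa<1$ fixed and take $R=\infty$. By (4), $\xi(t)\sim\gamma e^{-\kappa h}t^\beta/\beta$ with $\beta=1-\kappa$. Hence $\xi(s\tau)\to s^\beta$ as $\tau\to\infty$.

Let $\tau\to\infty$ and $b\to\infty$ with $\kappa H_b(\tau)\to K$. Any $K$ with the sign of $\kappa$ is reached by taking $b^3\sim(\kappa/K)\ln\tau$, and $K=0$ is reached by taking $b^3\gg\ln\tau$. By (15), $y$ converges uniformly in time to $Y_K((t/\tau)^\beta)$. The limit obeys

$$\boxed{\ \frac{dy}{dt}=-\frac\beta\tau\Big(\frac t\tau\Big)^{\beta-1}y\,e^{Ky},\qquad\beta=1-\kappa.\ }\tag{17}$$

For $\beta=1$ this has the form of the TZ equation. For $K=0$ its solution is exactly $\exp[-(t/\tau)^\beta]$, over the entire decay and for any $\beta>0$. The relation $\tau^\beta\propto1/\gamma$, familiar from the coupling model [11], follows as well.

Ref. [5] asks whether a broad relaxation spectrum and nonlinear feedback can have one microscopic origin. Equation (17) gives an example in which they do. For $\beta<1$ the KWW function is a positive superposition of Debye modes [18]. That spectrum is generated by signals from the fast regions, while the feedback is generated by signals from the other slow regions. Both are set by one coupling, since $K=(1-\beta)\phi\,[\ln(\tau/b)+O(1)]$ for $\tau\ge b$.

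## 5. Late-time behaviour of the homogeneous medium

We now take $b=1$ and $R=\infty$, with $\gamma$ and $\kappa$ fixed. No parameter is assumed small, and constants may depend on $\gamma$ and $\kappa$. For $\kappa<1$ define

$$\tau_*=\big[(1-\kappa)e^{\kappa h}/\gamma\big]^{1/(1-\kappa)},\qquad\text{so that}\qquad\xi(t)\sim(t/\tau_*)^{1-\kappa}.$$

### 5.1. Hindrance: stretched and power-law tails

Let $0<\kappa\le1$. Every rate is at least $\gamma w(t)$, also when the origin is forbidden to relax. Thus (9) holds for $D^\circ$ with $p=e^{-\xi}$. From (7) and (8),

$$y(t)\,e^{\xi(t)}=\langle e^{-Z(t)}\rangle,\qquad Z(t)=\gamma\int_0^tw(s)\big(e^{\kappa D^\circ(s)}-1\big)ds,\tag{18}$$

where $Z$ is nonnegative and nondecreasing.

For $\kappa<1$, equation (10) gives $\langle Z(\infty)\rangle\le C\int_0^\infty(1+s)^{-1-\kappa}ds<\infty$. The right side of (18) therefore converges to a strictly positive limit. The error term in (4) contributes an integrable $O(s^{-1-\kappa})$ to $w$, so $\xi(t)-(t/\tau_*)^{1-\kappa}$ also converges. For a constant $A\in(0,\infty)$,

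$$y(t)\sim A\exp\big[-(t/\tau_*)^{1-\kappa}\big].\tag{19}$$

For $\kappa=1$ we have $\xi(t)=a\ln t+\text{const}+o(1)$, with $a=\gamma e^{-h}$. Then $p(s)\le C(1+s)^{-a}$, and (9) gives $\mu(s)\le C(1+s)^{-(a\wedge1)/2}$. Since $w(s)\le C/(1+s)$, we again have $\langle Z(\infty)\rangle<\infty$. Hence

$$y(t)\sim A\,t^{-a}.\tag{20}$$

### 5.2. Arrest

Let $\kappa>1$ and put $q(u)=1-y(u)$. If $\kappa q(u)\le1$ for every $u$, then $y(\infty)\ge1-1/\kappa>0$.

Otherwise, fix $u$ with $\kappa q(u)>1$ and set $\chi_z=\mathbf 1\{T_z\le u\}$. By causality, the $\chi_z$ with $|z|>u$ are unchanged when the origin is forbidden to relax. Causality also splits the lattice into finitely many classes, within each of which the $\chi_z$ are independent.

Since $\sum j^2<\infty$, Kolmogorov's convergence criterion applies to each class. Thus $\sum_{u<|z|\le r}j(z)[\chi_z-q(u)]$ is almost surely bounded in $r$. It follows that, for large $t$,

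$$r_0^\circ(t)\le\gamma\exp\Big[-\kappa\sum_{u<|z|\le t-u}j(z)\chi_z\Big]\le C't^{-\kappa q(u)},$$

with $C'$ random but almost surely finite. This rate is integrable, so (8) gives $y(\infty)>0$. In either case a positive fraction of the regions never relaxes.

### 5.3. Facilitation: two ways to survive

Put $\lambda=-\kappa>0$. Now $\gamma\le r_x(t)\le\gamma w(t)$. The origin can survive on its own, through $E_0>\xi(t)$, so

$$y(t)\ge e^{-\xi(t)}.\tag{21}$$

It can also survive because its whole backward sound cone stays quiet, as in the KJMA argument [14]. Suppose that $E_x>\gamma(t-|x|)$ for all $|x|<t$, and consider the earliest event, if any, with $T_x\le t-|x|$. A signal received at $x$ by then would come from an earlier event with $T_z\le T_x-|x-z|\le t-|z|$, which is excluded. So $x$ relaxed at its bare rate, and $T_x=E_x/\gamma>t-|x|$. This contradiction shows that $T_0>t$. Therefore

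$$y(t)\ge\exp\Big[-\gamma\sum_{|x|<t}(t-|x|)\Big]=\exp\Big[-\Big(\frac\pi3+o(1)\Big)\gamma t^4\Big].\tag{22}$$

For $\lambda>3$ the bound (22) is much larger than (21), so the estimate of section 1 must fail. It remains to show that no other history improves on these two.

### 5.4. The cost of survival

We measure how exceptional a history is by

$$W=\sum_{|x|\le3t}\max(E_x-\sqrt t,\,0).$$

For $0<\theta<1$, each term has exponential moment $1+e^{-\sqrt t}\theta/(1-\theta)$. There are $O(t^3)$ independent terms, so for $t\ge1$

$$P(W\ge v)\le C_\theta\,e^{-\theta v}.\tag{23}$$

We shall bound $W$ from below, history by history, using $E_x\ge\int\mathbf 1\{T_x>s\}\,r_x(s)\,ds$.

Fix $\delta\in(0,1]$ and put $u=\delta t$. Call $x$ a *survivor* if $|x|\le2t$ and $T_x>u$. Suppose that there are $n\ge1$ survivors. For $0\le s\le u$ define

$$n(s)=\#\{x:\ |x|\le2t+u-s,\ T_x>s\},\qquad f(s)=n(s)^{1/4}.$$

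These functions are nonincreasing, and $n\le n(s)\le Ct^3$.

Take $s\in[u/2,u]$ and a site $x$ counted in $n(s)$. Let $\ell\le u/2$. If the signal from a site $z$ with $|z-x|\le\ell$ has not reached $x$ by time $s$, then $T_z>s-\ell$ and $|z|\le2t+u-(s-\ell)$. So $z$ is counted in $n(s-\ell)$.

We use this to bound the weight of the signals missing at $x$ from within distance $u/2$. Sites within $\ell_*=n(s)^{1/3}$ contribute at most $H(\ell_*)\le\frac13\ln n(s)+C$. The others lie in shells $\ell/2<|z-x|\le\ell$, with $\ell\in\{u/2,u/4,\dots\}$ and $\ell>\ell_*$. Each shell contributes at most

$$C\min\{1,\ n(s-\ell)/\ell^3\}\le Cf(s-\ell)\,\ell^{-3/4}.$$

Since $f(s)=\ell_*^{3/4}$, we have $\sum_{\ell>\ell_*}f(s)\ell^{-3/4}\le C$. The total missing weight is therefore at most

$$\tfrac13\ln n(s)+C+CG(s),\qquad G(s)=\sum_{\ell=u/2,\,u/4,\dots}\ell^{-3/4}\,[f(s-\ell)-f(s)].$$

Monotonicity of $f$ gives $\int_{u/2}^u[f(s-\ell)-f(s)]\,ds\le\ell f(0)\le C\ell t^{3/4}$. Summing over $\ell$, we obtain $\int_{u/2}^uG\le Ct$. Hence $G\le C/\delta$ on a set $\mathcal G\subset[u/2,u]$ of length at least $u/4$.

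For $s\in\mathcal G$, every site counted in $n(s)$ then has

$$r_x(s)\ge\gamma\exp\big\{\lambda\big[H(u/2)-\tfrac13\ln n(s)-C_\delta\big]\big\}\ge c_\delta\,t^\lambda\,n(s)^{-\lambda/3}.$$

Summing over these sites and integrating over $\mathcal G$ gives

$$\sum_{|x|\le3t,\ T_x>u/2}E_x\ \ge\ c_\delta\,t^\lambda\int_{\mathcal G}n(s)^{1-\lambda/3}\,ds.$$

Each site in this sum has $E_x\ge\gamma u/2$, which exceeds $2\sqrt t$ for large $t$. So $W$ is at least half of the sum. Using $n\le n(s)\le Ct^3$, we conclude that for all $t$ beyond a deterministic $t_0(\delta)$,

$$W\ge\begin{cases}c_\delta\,t^{1+\lambda}\,n^{1-\lambda/3},&\lambda<3,\\[2pt] c_\delta\,t^4,&\lambda\ge3.\end{cases}\tag{24}$$

The factor $n^{1-\lambda/3}$ has a simple meaning. By remaining unrelaxed together, $n$ regions can lower each other's rates by a factor $n^{-\lambda/3}$, but all $n$ must then survive. Large groups become advantageous when $\lambda>3$.

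### 5.5. The compressed exponent and its plateau

For $\lambda\ge3$, take $\delta=1$. If $T_0>t$, the origin is a survivor. Equations (22)–(24) then give, for large $t$,

$$c\,t^4\le-\ln y(t)\le\Big(\frac\pi3+o(1)\Big)\gamma t^4.\tag{25}$$

For $\lambda<3$ we can also identify the coefficient. Fix $\delta\in(0,1)$, and suppose that $T_0>t$ and $W\le\xi(t)$. Since $\xi(t)\le Ct^{1+\lambda}$, equation (24) bounds the number of survivors by an integer $M$ that is independent of $t$.

Among the $M$ annuli $k\sqrt t<|x|\le(k+1)\sqrt t$, with $k=0,\dots,M-1$, at least one contains no survivor. Choose such a $k$, and let $S$ be the set of survivors with $|x|\le k\sqrt t$. Then $S$ contains the origin and has diameter at most $L=2M\sqrt t$. All other survivors are farther than $\sqrt t$ from $S$.

Let $m(s)$ be the number of sites of $S$ that are unrelaxed at time $s$. For $s\le t$ we have $m(s)\ge1$. Moreover, $m(s-L)=m(s)$ except on a set of times of length at most $ML$.

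Take a non-exceptional $s\in[u,t]$ and a site $x\in S$ with $T_x>s$. For large $t$, the sites within distance $s-u$ of $x$ all lie in $|z|\le2t$. They are of three kinds.

- Non-survivors relaxed by time $u$, so their signals have arrived.
- Survivors outside $S$ have total weight at most $Mt^{-3/2}$.
- Sites of $S$ whose signals are missing were unrelaxed at time $s-L$. By (6), their total weight is at most $\frac13\ln m(s)$.

Since $m^{1-\lambda/3}\ge1$, it follows that

$$\sum_{x\in S,\ T_x>s}r_x(s)\ge\gamma\,w(s-u)\,e^{-\lambda Mt^{-3/2}}.$$

Integrating over the non-exceptional times gives

$$W\ge\sum_{x\in S}E_x-M\sqrt t\ \ge\ e^{-\lambda Mt^{-3/2}}\big[\xi(t-u)-ML\gamma w(t)\big]-M\sqrt t=\big[(1-\delta)^{1+\lambda}-o(1)\big]\,\xi(t).$$

The same lower bound on $W$ holds trivially when $W>\xi(t)$, so it holds whenever $T_0>t$. We apply (23), take $t\to\infty$, and then let $\theta\to1$ and $\delta\to0$. Together with (21), this proves

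$$-\ln y(t)\sim(t/\tau_*)^{1+\lambda}\qquad(0<\lambda<3).\tag{26}$$

The particular core of $j$ enters only through (6), which fixes the coefficient in (26). The exponent already follows from (21), (23) and (24).

### 5.6. Mapping between the coupling and the KWW exponent

The late-time behaviour is now determined at every coupling.

| Coupling | Relaxation function as $t\to\infty$ | Regime |
|---|---|---|
| $\kappa>1$ | $y\to y(\infty)>0$ | arrest |
| $\kappa=1$ | $y\sim At^{-\gamma e^{-h}}$ | power law |
| $0<\kappa<1$ | $y\sim A\exp[-(t/\tau_*)^{1-\kappa}]$ | stretched |
| $\kappa=0$ | $y=e^{-\gamma t}$ | Debye |
| $-3<\kappa<0$ | $-\ln y\sim(t/\tau_*)^{1-\kappa}$ | compressed |
| $\kappa\le-3$ | $ct^4\le-\ln y\le Ct^4$ | KJMA plateau |

For every $\kappa<1$, therefore,

$$\boxed{\ \beta:=\lim_{t\to\infty}\frac{\ln[-\ln y(t)]}{\ln t}=\min(1-\kappa,\,4).\ }\tag{27}$$

The values $3/7$, $3/5$ and $3/2$ discussed in Ref. [5] occur as exact tail exponents at $\kappa=4/7$, $2/5$ and $-1/2$.

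If the elastic parameters in (2) do not depend on temperature, then $|\kappa|=T_*/T$ for a constant $T_*$. Hindrance gives $\beta=1-T_*/T$, with arrest below $T_*$. Facilitation gives $\beta=\min(1+T_*/T,\,4)$.

Trachenko and Zaccone left open whether the compressed exponent reaches a plateau at low temperature [4]. In the present model the tail exponent does, for $T\le T_*/3$. The value 4 lies well above the exponents reported in Ref. [2], so it is a ceiling for this mechanism and not an account of those data.

## 6. Range of validity and future directions

The model inherits the scalar, single-sign interaction of Refs. [3–5] and adds a sharp front. The angular structure of the elastic field and the transient radiation from an event are omitted.

The bound (15) holds for every range $R$. The results for $R=\infty$ describe a finite range up to $t=R$, because the two processes coincide until then. Afterwards the clock $\xi$ is linear in time. In a millimetre-sized sample with $c_s\approx1$ km/s, this window closes after about a microsecond [4]. For much slower relaxation in such a sample, the relevant statement is (16). The stretched clock requires the stress front to be still advancing while the material relaxes. This makes the sub-ballistic fronts of viscoelastic media [15] a natural next problem, which we have not treated.

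The two routes to the KWW law also differ in scope. Equation (17) covers the entire decay, but for a slow population that is dilute in the limit. Equation (27) concerns the whole medium, but only its tail. It need not agree with an exponent fitted to the main part of the decay. Finally, we have not determined the coefficient of $t^4$ on the plateau, or the arrested fraction for $\kappa>1$.

## 7. Conclusions and outlook

The feed-forward mechanism can be analysed without a mean-field closure. The TZ equation is its weak-coupling limit, with an error at most of order the inverse logarithm of the interaction range. At finite coupling, the travel time of stress produces the KWW law itself, with an exponent given by the elastic parameters instead of a fit.

The same dynamics also fixes where the relation $\beta=1-\kappa$ ends. Strong hindrance arrests relaxation. Under strong facilitation, a region survives most easily together with a macroscopic neighbourhood, and the exponent saturates at four.
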